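\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Relativistic Euler equations]{A short proof of Strichartz estimates and low regularity well-posedness for the 3D relativistic Euler equations}
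\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhang proved that the 3D relativistic Euler equations are locally well-posed when the logarithmic enthalpy, the velocity and the modified vorticity lie in $H^s\times H^s\times H^{s_0}$, $2<s_0<s\le\frac52$, and treated $s_0=2$ by a further argument. We give one short proof for $2\le s_0<s\le \frac52$. The vorticity is controlled by a single transport identity and a normal form. The Strichartz estimate for the acoustic metric is proved in full, from H\"older estimates for null graphs and an energy flux averaged over their translates. No result on rough wave equations is quoted. For $s_0=2$ the argument also removes the fixed loss of derivatives from Zhang's linear estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem, with rough data, for a perfect fluid in Minkowski space $(\R^{1+3},m)$. The unknowns are the energy density $\varrho>0$ and the future-directed velocity $\bu=(u^0,\mathring{\bu})$, with $u^\alpha u_\alpha=-1$. The pressure is $p=\varrho^\vartheta$, $\vartheta>1$. Greek indices run from $0$ to $3$ and are moved with $m$, and $i,j$ run from $1$ to $3$. The equations are
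\begin{equation}\label{OREE}
u^\kappa\pa_\kappa\varrho+(p+\varrho)\pa_\kappa u^\kappa=0,\qquad
(p+\varrho)u^\kappa\pa_\kappa u^\alpha+(m^{\alpha\kappa}+u^\alpha u^\kappa)\pa_\kappa p=0.
\end{equation}

\subsection{Definitions and good variables}
Let $c_s=\sqrt{p'(\varrho)}$ be the sound speed and $h$ the logarithmic enthalpy of \cite{DS,Z}, so that $dh=dp/(p+\varrho)$. Then $c_s$ is a smooth function of $h$, and \eqref{OREE} reads
\begin{equation}\label{REE}
u^\kappa\pa_\kappa h+c_s^2\pa_\kappa u^\kappa=0,\qquad
u^\kappa\pa_\kappa u^\alpha+(m^{\alpha\kappa}+u^\alpha u^\kappa)\pa_\kappa h=0 .
\end{equation}
We write $\pa$ for the space-time gradient and $\nabla$ for the spatial one.

\begin{definition}[\cite{DS,Z}]
The modified vorticity $\bw$ and the inverse acoustic metric $g$ are
\[
w^\alpha=-\epsilon^{\alpha\beta\gamma\kappa}u_\beta\pa_\gamma(e^hu_\kappa),\qquad
g^{\alpha\beta}=\Omega\big(c_s^2m^{\alpha\beta}+(c_s^2-1)u^\alpha u^\beta\big),
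\]
where $\Omega^{-1}=c_s^2+(1-c_s^2)(u^0)^2$, so that $g^{00}=-1$. We put
\[
\square_g=g^{\alpha\beta}\pa_\alpha\pa_\beta,\qquad \bT=\pa_t+b\cdot\nabla,\qquad b=\mathring{\bu}/u^0 .
\]
\end{definition}

\begin{definition}
The variables used in the proof are
\[
v_\alpha=e^hu_\alpha,\qquad \omega_{\alpha\beta}=\pa_\alpha v_\beta-\pa_\beta v_\alpha,\qquad W_\gamma=g^{\alpha\beta}\pa_\alpha\omega_{\beta\gamma}.
\]
\end{definition}
The four components of $v$ are independent, and $h,\bu,g,b$ are smooth functions of them. The symbol $\cO(F_1\cdots F_k)$ denotes a finite sum of products of one component of each $F_i$, with coefficients that are smooth functions of $v$.

\subsection{Wave-transport system}
\begin{lemma}\label{WT}
System \eqref{REE} is equivalent to
\begin{equation}\label{first}
v^\kappa\omega_{\kappa\alpha}=0,\qquad g^{\alpha\beta}\pa_\alpha v_\beta=0 .
\end{equation}
Its smooth solutions satisfy
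\begin{gather}
\square_gv=W+\cO(\pa v\,\pa v),\qquad \square_gh=\cO(\pa v\,\pa v),\label{wave}\\
\bT v=\cO(\pa h),\qquad \bT\omega=\cO(\omega\,\pa v),\qquad \bT W=\cO(\pa\omega\,\pa v)+\cO(\omega\,\pa v\,\pa v).\label{trans}
\end{gather}
\end{lemma}
This is a form of the structure found by Luk--Speck \cite{LS} and Disconzi--Speck \cite{DS}. We derive it in Section \ref{s22}. The next decomposition is needed only to state the theorem.

\begin{definition}\label{upm}
Write $\bu=\bu_++\bu_-$, where
\begin{equation}\label{Pdef}
\big(1-(m^{\beta\gamma}+2u^\beta u^\gamma)\pa_\beta\pa_\gamma\big)u_-^\alpha
=e^{-h}\epsilon^{\alpha\beta\gamma\kappa}u_\beta\big(c_s^{-2}w_\kappa\pa_\gamma h-\pa_\gamma w_\kappa\big).
\end{equation}
No boundary conditions at $t=0,T$ are prescribed in \cite{Z}. To fix $\bu_-$, we continue $\bu$ constantly in time outside $[0,T]$, continue the right side by zero, and take the bounded solution in $W^{2,6}_{\rm loc}(\R^{1+3})$.
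\end{definition}

\subsection{History and motivation}
The theory of symmetric hyperbolic systems solves \eqref{REE} in $H^s$ for $s>\frac52$ \cite{M}. For quasilinear wave equations in three dimensions this exponent was lowered by Bahouri--Chemin \cite{BC}, Tataru \cite{Ta} and Klainerman--Rodnianski \cite{KR1}. Smith--Tataru \cite{ST} reached $s>2$ with wave packets, and Wang \cite{W1} found a vector field proof. Lindblad's examples \cite{L} show that this range is sharp.

For compressible flow with vorticity, rough solutions were constructed by Disconzi--Luo--Mazzone--Speck \cite{DLMS}, Wang \cite{W2} and Andersson--Zhang \cite{AZ}. Yu \cite{Yu} treated the relativistic equations under an additional H\"older condition on the curl of the vorticity. Zhang \cite{Z} removed that condition for \eqref{REE}, which answered a question of Disconzi \cite{Dis}. The two-dimensional problem is studied in \cite{Z2}.

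We know of no other proof of Zhang's theorem. The one in \cite{Z} rests on a long transport identity for second derivatives of $\bw$, a wave equation for $\bu_+$, a reduction to small data, and fractional energy estimates on null hypersurfaces. It takes the orthogonality, overlap and data-matching results for wave packets from \cite{ST}. The case $s_0=2$ requires an additional induction over approximate solutions. Our aim is a proof that needs none of these.

\subsection{Statement of result}
Sobolev norms of $\bu$, of $v$ and of functions of $v$ are taken after subtracting their values at the rest state $h=0$, $\mathring{\bu}=0$. Time derivatives at $t=0$ are computed from \eqref{REE}. We assume
\begin{equation}\label{HE}
u_0^\alpha u_{0\alpha}=-1,\qquad u_0^0\ge1,\qquad |h_0,u_0^0-1,\mathring{\bu}_0|\le C_0,\qquad 0<c_0<c_s|_{t=0}<1,
\end{equation}
and fix
\[
2\le s_0<s\le\tfrac52,\qquad \delta=\tfrac12(s+s_0)-2,\qquad \delta_0=\tfrac14(s-s_0).
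\]
Thus $s_0-2<\delta<s-2$. The spaces $C^\delta$ are the inhomogeneous H\"older spaces.

\begin{theorem}\label{main}
Assume \eqref{HE} and $\|(h_0,\bu_0)\|_{H^s}+\|\bw_0\|_{H^{s_0}}\le M_0$. There are $T,M_1>0$, depending only on $C_0,c_0,s,s_0,M_0$, and a solution of \eqref{REE} with these data such that
\[
(h,\bu,\bw)\in C([0,T];H^s\times H^s\times H^{s_0}).
\]
It is unique among solutions with $(h,\bu)\in C([0,T];H^s)$ and $\pa(h,\bu)\in L^1L^\infty$. On $[0,T]$ it has the following properties.
\begin{enumerate}
\item We have $u^0\ge1$, $\|h,u^0-1,\mathring{\bu}\|_{L^\infty L^\infty}\le1+C_0$, and
\[
\|(h,\bu)\|_{L^\infty H^s}+\|\pa_t(h,\bu)\|_{L^\infty H^{s-1}}+\|\bw\|_{L^\infty H^{s_0}}+\|\pa_t\bw\|_{L^\infty H^{s_0-1}}\le M_1 .
\]
\item We have $\|(\pa h,\pa\bu,\pa\bu_+)\|_{L^2C^\delta}\le M_1$.
\item Let $1\le r\le s+1$, $t_0\in[0,T]$ and $(f_0,f_1)\in H^r\times H^{r-1}$. The problem $\square_gf=0$, $(f,\pa_tf)(t_0)=(f_0,f_1)$ has a unique solution $f\in CH^r\cap C^1H^{r-1}$, and
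\begin{align*}
\|f\|_{L^\infty H^r}+\|\pa_tf\|_{L^\infty H^{r-1}}&\le M_1\|(f_0,f_1)\|_{H^r\times H^{r-1}},\\
\|\langle\nabla\rangle^kf\|_{L^2L^\infty}+\|\langle\nabla\rangle^{k-1}\pa f\|_{L^2L^\infty}&\le C\|(f_0,f_1)\|_{H^r\times H^{r-1}},\qquad k<r-1 .
\end{align*}
Here $C$ depends on the same parameters as $M_1$ and on $r-1-k$.
\item The map $(h_0,\bu_0,\bw_0)\mapsto(h,\bu,\bw)$ is continuous from $H^s\times H^s\times H^{s_0}$ to $C([0,T];H^s\times H^s\times H^{s_0})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The $C^\delta$ norm dominates the $L^\infty$ and $\dot B^{s_0-2}_{\infty,2}$ norms used in \cite{Z}. So the case $s_0>2$ gives \cite[Theorem 1.2]{Z}. The case $s_0=2$ gives \cite[Theorem 1.3]{Z}, where (3) is obtained only for $\frac s2\le r\le3$ and $k\le r-\frac s2$.
\end{remark}

\subsection{Strategy of the proof}
We bootstrap the single quantity $\|\pa v\|_{L^2C^\delta}$.

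\textit{$\bullet$ Step 1: Energy estimates.} The only bad term in $\bT W$ is a low frequency $\nabla\omega$ times a high frequency $\nabla v$. Sound does not travel with the fluid, so $\nabla v$ is a $\bT$-derivative up to a smoother error. A normal form correction then removes the term. The correction is half a derivative smoother than $W$, so the same computation controls $W$ on null hypersurfaces.

\textit{$\bullet$ Step 2: Reduction to a linear estimate.} The equation for $h$ does not contain $W$, and $\pa v$ is recovered elliptically from $\pa h$ and $\omega$. It is therefore enough to prove a Strichartz estimate at frequency $\lambda$ with a loss $\lambda^\varepsilon$. This loss lets us work on very short time intervals, where logarithms are harmless and $\omega\in H^2$ suffices.

\textit{$\bullet$ Step 3: Characteristic hypersurfaces.} We truncate $g$ at frequency $\lambda$. Null graphs of the truncated metric are not null for $g$, but the energy flux of $\pa v$ through them is bounded after averaging over translates of size $\lambda^{-1}$. Schauder estimates then control the graphs.

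\textit{$\bullet$ Step 4: Wave packets.} Each packet travels on its own null graph. Orthogonality follows from one integration by parts and Plancherel's theorem.

Many of the ideas are borrowed. The first equation in \eqref{first} is due to Lichnerowicz (see \cite{CB}), and $v$ is used at low regularity in \cite{DIT,Z2}. Normal forms go back to Shatah \cite{Sh}, and the transversality of the flow to sound cones is exploited in \cite{DLMS,W2}. Truncation and subdivision in time come from \cite{BC,Ta}, and the renormalized Raychaudhuri equation from \cite{KR1}. The plan of Step 4, with thin packets on null graphs and an overlap count, is that of Smith--Tataru \cite{ST}. The error caused by truncating the metric was studied for the Einstein equations in \cite{KR2}; our averaging is a variant of Alinhac's ghost weight \cite{Al}. Initial surfaces are chosen through a mean curvature equation in \cite{Sz}. Our frame is a shearlet version \cite{KL} of Smith's \cite{Sm}, and our weights play the role of Tao's frequency envelopes \cite{Tao}.

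\subsection{Organization of the paper}
Section \ref{s2} contains the algebra and the elliptic estimates, and Section \ref{s3} the energy estimates. Section \ref{s4} derives the theorem, apart from continuity, from Proposition \ref{dyadic}. That proposition is proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} proves continuity in time and in the data.

\section{Preliminaries}\label{s2}
\subsection{Commutator estimates and product estimates}
The letters $\lambda,\mu,\nu$ denote frequencies, and $\|\cdot\|_q$ is the spatial $L^q$ norm. Let $P_{\le\mu}$ be the dilates of a smooth Fourier cutoff, equal to $1$ for $|\xi|\le\mu$ and to $0$ for $|\xi|\ge2\mu$. Put $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ for $\mu>1$, and $P_1=P_{\le1}$. Sums run over dyadic frequencies $\ge1$. Put $\tP_\mu=P_{\le8\mu}-P_{\le\mu/16}$, omitting the second term when $\mu<16$. When $\mu$ is understood,
\[
a_\lo=P_{\le\mu/8}a,\qquad a_\hi=a-a_\lo,\qquad\text{so that}\quad P_\mu(a_\lo f)=P_\mu(a_\lo\tP_\mu f).
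\]
We use the Sobolev, Bernstein and Moser inequalities \cite{BCD}. In particular $H^\sigma\cdot H^{\sigma'}\subset H^{\sigma'}$ for $\sigma>\frac32$, $|\sigma'|\le\sigma$, and $\|f_1f_2\|_{H^\sigma}\ls\|f_1\|_\infty\|f_2\|_{H^\sigma}+\|f_2\|_\infty\|f_1\|_{H^\sigma}$ for $\sigma\ge0$.

\begin{lemma}
Let $Q_\mu$ have symbol $\chi(\xi/\mu)$ with $\chi\in C_c^\infty$, and let $1\le q\le\infty$. Then
\begin{gather}
\|[Q_\mu,a]f\|_q\ls\min\big(\mu^{-1}\|\nabla a\|_\infty,\ \mu^{-\frac12}\|a\|_{\dot C^{1/2}}\big)\|f\|_q,\qquad
\|[Q_\mu,a]\nabla f\|_q\ls\|\nabla a\|_\infty\|f\|_q,\label{c1}\\
\|[P_\mu,a]f\|_2\ls\mu^{-\frac32}\|\nabla a\|_{H^1}\|f\|_{H^1},\label{c2}\\
\mu\|[P_\mu,a]f\|_2+\|[P_\mu,a]\nabla f\|_2\ls\|\nabla a\|_\infty\|\tP_\mu f\|_2+\|\nabla a_\hi\|_2\|f\|_\infty .\label{c3}
\end{gather}
\end{lemma}
\begin{proof}
If $K$ is the kernel of $Q_\mu$, then $[Q_\mu,a]f(x)=\int K(z)(a(x-z)-a(x))f(x-z)\,dz$. This gives \eqref{c1}, after an integration by parts for the second bound. In \eqref{c2} and \eqref{c3}, the part $a_\lo$ is covered by \eqref{c1} applied to $\tP_\mu f$. For $a_\hi$ we bound the two terms of the commutator separately. In \eqref{c2} use $\|a_\hi\|_3\|f\|_6$. In \eqref{c3} use $\mu\|a_\hi\|_2\ls\|\nabla a_\hi\|_2$ and $a_\hi\nabla f=\nabla(a_\hi f)-f\nabla a_\hi$.
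\end{proof}

We also use three classical facts \cite{GT,Kr1,Kr2} about a uniformly elliptic operator $\mathcal A=A^{kl}\pa_k\pa_l$ on $\R^n$ with $A\in C^\gamma$, $0<\gamma<1$.
\begin{itemize}
\item[(E1)] The interior $C^{2,\gamma}$ and $W^{2,2}$ estimates hold on unit balls.
\item[(E2)] $1-\mathcal A:C^{2,\gamma}\to C^\gamma$ is an isomorphism.
\item[(E3)] $\Lambda-\mathcal A:W^{2,6}\to L^6$ is an isomorphism for large $\Lambda$.
\end{itemize}
The constants depend only on $n$, $\gamma$, the ellipticity and $\|A\|_{C^\gamma}$.

\subsection{Hyperbolic formulation and transport system}\label{s22}
\begin{proof}[Proof of Lemma \ref{WT}]
Since $u^\alpha\pa u_\alpha=0$,
\[
v^\kappa\omega_{\kappa\alpha}=e^{2h}(u^\kappa\pa_\kappa u_\alpha+\pa_\alpha h+u_\alpha u^\kappa\pa_\kappa h),\qquad
g^{\alpha\beta}\pa_\alpha v_\beta=\Omega e^h(u^\kappa\pa_\kappa h+c_s^2\pa_\kappa u^\kappa).
\]
This proves the equivalence. Also $v^\kappa\pa_\kappa v_\alpha=v^\kappa\pa_\alpha v_\kappa=-e^{2h}\pa_\alpha h$. Differentiating \eqref{first} gives
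\[
W_\gamma=\square_gv_\gamma+\pa_\gamma g^{\alpha\beta}\pa_\alpha v_\beta,\qquad v^\gamma W_\gamma=-g^{\alpha\beta}\omega_{\beta\gamma}\pa_\alpha v^\gamma .
\]
As $e^{2h}=-v^\gamma v_\gamma$, we obtain \eqref{wave}. Contracting the identity $d\omega=0$ with $v$ gives
\[
v^\kappa\pa_\kappa\omega_{\beta\gamma}=\omega_{\gamma\kappa}\pa_\beta v^\kappa-\omega_{\beta\kappa}\pa_\gamma v^\kappa .
\]
Apply $g^{\alpha\beta}\pa_\alpha$ to this equation:
\[
v^\kappa\pa_\kappa W_\gamma=\omega_{\gamma\kappa}\square_gv^\kappa-g^{\alpha\beta}\omega_{\beta\kappa}\pa_\gamma\pa_\alpha v^\kappa+\cO(\pa\omega\,\pa v).
\]
The first term has the required form by \eqref{wave}. By \eqref{first} and antisymmetry,
\[
g^{\alpha\beta}\omega_{\beta\kappa}\pa_\gamma\pa_\alpha v^\kappa=\Omega c_s^2\omega^{\alpha\kappa}\pa_\gamma\pa_\alpha v_\kappa=\tfrac12\Omega c_s^2\omega^{\alpha\kappa}\pa_\gamma\omega_{\alpha\kappa}=\cO(\pa\omega\,\pa v).\qedhere
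\]
\end{proof}

By \eqref{first}, $\omega_{0j}=-b^i\omega_{ij}$, and in a rest frame of $\bu$ the form $\omega$ is purely spatial with dual vector $\pm\bw$. With $\operatorname{curl}v=(\omega_{ij})$ we thus have
\begin{equation}\label{ww}
\bw=\cO(\omega),\qquad\omega=\cO(\bw),\qquad\omega=\cO(\operatorname{curl}v).
\end{equation}

The states allowed by \eqref{HE} have compact closure. Fix compact neighbourhoods $\cK_0\Subset\cK$ of this closure on which $c_s>0$, $\Omega>0$ and $|h,u^0-1,\mathring{\bu}|\le1+C_0$. On $\cK$ the metric is Lorentzian, $G^{ij}=g^{ij}+g^{0i}g^{0j}$ is positive definite, and
\begin{equation}\label{timelike}
g(\zeta,\zeta)=\Omega c_s^2\,m(\zeta,\zeta)\gtrsim|\zeta|^2\qquad\text{for covectors with }\zeta(\bT)=0 .
\end{equation}
System \eqref{first} is equivalent to
\[
(\bT^\alpha g^{\beta\gamma}-\bT^\beta g^{\alpha\gamma}-\bT^\gamma g^{\alpha\beta})\pa_\alpha v_\beta=0 .
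\]
Indeed, the left side is $g^{\beta\gamma}\bT^\alpha\omega_{\alpha\beta}-\bT^\gamma g^{\alpha\beta}\pa_\alpha v_\beta$, and contraction with $v_\gamma$ kills its first term. The matrices are symmetric in $\beta,\gamma$. On $\zeta+c\,dt$ with $\zeta(\bT)=0$, the one with $\alpha=0$ has quadratic form $g(\zeta,\zeta)+c^2$. So the system is symmetric hyperbolic. We write it as $\pa_tv+B^j(v)\pa_jv=0$; in particular $\pa v=\cO(\nabla v)$.

The classical theory \cite{M,Tay} gives a local smooth solution for $H^\infty$ data with values in $\cK_0$. It continues while it stays in $\cK$ and $\pa v\in L^1L^\infty$, and
\[
\|v(t)\|_{H^\sigma}\ls\|v(0)\|_{H^\sigma}\exp\big(C\|\pa v\|_{L^1L^\infty}\big),\qquad\sigma\ge0.
\]

Put $\rho(t)=1+\|\pa v(t)\|_{C^\delta}$. Our \emph{bootstrap assumption} is that $v$ is a smooth solution on $[0,T]$, $T\le1$, with values in $\cK$, and
\begin{equation}\label{B}
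\|v(0)\|_{H^s}+\|\omega(0)\|_{H^{s_0}}\le M,\qquad\|\rho\|_{L^2(0,T)}\le2 .
\end{equation}
Until Section \ref{s6}, the a priori estimates are made under \eqref{B}, with constants depending on $\cK,M,s,s_0$ but not on $T$. The classical estimate and the equation for $\bT\omega$ give
\begin{equation}\label{basic}
\|v\|_{H^s}+\|\pa v\|_{H^{s-1}}+\|\pa^2v\|_2+\|\omega\|_\infty\ls1,\qquad\|\cO(\pa v\,\pa v)\|_{H^{s-1}}\ls\rho .
\end{equation}

\subsection{Elliptic estimates}
\begin{lemma}\label{ell}
There is a constant $\mu_0\ge16$ such that, for $\mu\ge\mu_0$,
\begin{gather}
\rho\ls1+\|\pa h\|_{C^\delta}+\|\omega\|_{H^2},\label{e1}\\
\mu\|P_\mu\omega\|_2\ls\|P_\mu W\|_2+\mu^{1-s}\|\omega\|_{H^2},\label{e2}\\
\nabla\tP_\mu v=\bT\xi_\mu+r_\mu,\quad\text{where}\quad\|\xi_\mu\|_2\ls\mu^{-s},\quad\|r_\mu\|_2\ls\rho\mu^{-s}+\|\tP_\mu\omega\|_2 .\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
For a one-form or two-form $F$, let $\mathcal EF=(dF,\ g^{\alpha\beta}\pa_\alpha F_{\beta\,\cdot})$. Thus $\mathcal Ev=(\omega,0)$ and $\mathcal E\omega=(0,W)$. Substituting $\pa_t=\bT-b\cdot\nabla$ gives
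\[
\mathcal E=\mathcal D+A^0(v)\bT,\qquad\mathcal D=A^j(v)\pa_j .
\]
The symbol of $\mathcal D$ is $F\mapsto(\zeta\wedge F,\iota_{g\zeta}F)$ with $\zeta=(-b\cdot\xi,\xi)$. It is injective, by \eqref{timelike} and the identity $g(\zeta,\zeta)F=\zeta\wedge\iota_{g\zeta}F+\iota_{g\zeta}(\zeta\wedge F)$.

Multiply a smooth left inverse of the symbol by $\xi$, cut it off outside a neighbourhood of $\frac1{16}\le|\xi|\le16$, and let $K(v,z)$ be its inverse Fourier transform. Put
\[
R_\mu F(x)=\int K(v(x),z)F(x-z/\mu)\,dz .
\]
This operator is bounded on every $L^q$. Integration by parts as in \eqref{c1} gives $\|[\bT,R_\mu]\|_{L^2\to L^2}\ls\rho$. If $F$ has spectrum in $\mu/16\le|\xi|\le16\mu$, then
\[
(\nabla F-R_\mu\mathcal DF)(x)=\int K(v(x),z)\big[A^j(v(x))-A^j(v(x-z/\mu))\big]\pa_jF(x-z/\mu)\,dz .
\]
Since $v$ is bounded in $C^{1/2}$, it follows that
\begin{equation}\label{param}
\|\nabla F-R_\mu\mathcal DF\|_q\ls\min(\rho,\mu^{\frac12})\|F\|_q,\qquad\text{and so}\quad\mu\|F\|_q\ls\|\mathcal DF\|_q\quad(\mu\ge\mu_0).
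\end{equation}

Take $F=P_\mu v$ and $q=\infty$. By \eqref{c1},
\[
\mu\|P_\mu v\|_\infty\ls\mu^{-\delta}\|\mathcal Dv\|_{C^\delta}+\mu^{-\frac12}\|\nabla v\|_\infty .
\]
Hence $\|\nabla v\|_{C^\delta}\ls\|\mathcal Dv\|_{C^\delta}+\|\nabla v\|_\infty$, and the last term is absorbed by interpolation with $\|v\|_\infty$. As $\mathcal Dv=\cO(\omega)+\cO(\pa h)$, we get \eqref{e1}.

Take $F=P_\mu\omega$ and $q=2$. Since $\mathcal D\omega=(0,W)+\cO(\omega\,\pa v)$, \eqref{c2} and $H^2\cdot H^{s-1}\subset H^{s-1}$ give \eqref{e2}.

Finally take $F=\tP_\mu v$ and $\xi_\mu=-R_\mu(A^0F)$. By \eqref{param} and the bound for $[\bT,R_\mu]$,
\[
\|\nabla F-\bT\xi_\mu\|_2\ls\|\mathcal EF\|_2+\rho\|F\|_2 .
\]
Here $\mathcal EF=(\tP_\mu\omega,[g,\tP_\mu]\pa v)$, so \eqref{c3} gives \eqref{e3}.
\end{proof}

\section{Energy estimates}\label{s3}
\subsection{A normal form for the vorticity}
Put
\[
e_\mu(t)=\sum_{\nu\ge\mu/8}\nu\|P_\nu\omega\|_2+\mu^{-1-\delta}\big(1+\|\omega\|_{H^2}\big).
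\]
\begin{lemma}\label{NF}
Let $U=\cO(W)$ and $\mu\ge\mu_0$. Then $\|P_\mu U\|_2\ls e_\mu$, and there is $N_\mu$ with
\[
\|N_\mu\|_2\ls\min\big(\mu^{1-s},\ \mu^{\frac12-s}\|\omega\|_{H^2}\big),\qquad\|\bT(P_\mu U-N_\mu)\|_2\ls\rho\,e_\mu .
\]
\end{lemma}
\begin{proof}
By \eqref{c2} and the product estimate, every $F=\cO(\nabla\omega)+\cO(\omega\nabla v)$ satisfies
\begin{equation}\label{tail}
\|F\|_{H^1}\ls\|\omega\|_{H^2},\qquad\sum_{\nu\ge\mu/8}\|P_\nu F\|_2\ls e_\mu .
\end{equation}
By \eqref{trans}, $\pa\omega$ and $U$ have this form. Moving coefficients under the derivative, we see that $\bT U$ is $\cO(\omega\nabla v\nabla v)$ plus a finite sum of terms $\nabla\psi\,\nabla v$ with $\psi=\cO(\omega)$.

Now $\bT P_\mu U=P_\mu\bT U-[P_\mu,b]\nabla U$. The following contributions are $\ls\rho e_\mu$:
\begin{align*}
\|[P_\mu,b]\nabla U\|_2&\ls\rho\|\tP_\mu U\|_2+\|b_\hi\|_\infty\|\nabla U\|_2,\quad\text{where }\|b_\hi\|_\infty\ls\rho\mu^{-1-\delta},\\
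\|P_\mu\cO(\omega\nabla v\nabla v)\|_2&\ls\rho\mu^{1-s}\|\omega\|_{H^2},\\
\|\nabla\psi_\hi\nabla v\|_2&\ls\rho\|\nabla\psi_\hi\|_2 .
\end{align*}
There remain the terms $P_\mu(\nabla\psi_\lo\nabla\tP_\mu v)$. Let $N_\mu$ be the sum of the corresponding expressions $P_\mu(\nabla\psi_\lo\,\xi_\mu)$. Since $\|\psi\|_\infty\ls1$ and $\|\bT\psi\|_\infty\ls\rho$, Bernstein's inequality and \eqref{c1} give
\[
\|\nabla\psi_\lo\|_\infty\ls\min\big(\mu,\ \mu^{\frac12}\|\omega\|_{H^2}\big),\qquad\|\bT\nabla\psi_\lo\|_\infty\ls\mu\rho .
\]
The bound for $N_\mu$ follows. By \eqref{e3}, each remaining term minus $\bT$ of its correction equals
\[
P_\mu\big(r_\mu\nabla\psi_\lo-\xi_\mu\bT\nabla\psi_\lo\big)+[P_\mu,b]\nabla(\xi_\mu\nabla\psi_\lo).
\]
Its $L^2$ norm is $\ls\rho\mu^{1-s}+\mu\|\tP_\mu\omega\|_2\ls\rho e_\mu$.
\end{proof}

\subsection{Energy estimate for Theorem \ref{main}}
A \emph{weight} is a sequence with $\kappa_1=1$ and $\kappa_\mu\le\kappa_{2\mu}\le2^{\delta_0}\kappa_\mu$. Put $\|f\|_{\sigma,\kappa}^2=\sum\kappa_\mu^2\mu^{2\sigma}\|P_\mu f\|_2^2$. Nonconstant weights are used only in Section \ref{s7}.

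\begin{theorem}\label{energy}
Under \eqref{B}, for every weight and every $t\in[0,T]$,
\[
\|v(t)\|_{s,\kappa}+\|\omega(t)\|_{s_0,\kappa}\ls1+\|v(0)\|_{s,\kappa}+\|\omega(0)\|_{s_0,\kappa}.
\]
In particular $\|\omega\|_{L^\infty H^{s_0}}\ls1$ and $e_\mu\ls\mu^{-1}$.
\end{theorem}
\begin{proof}
The $L^2$ estimate for the symmetric system and \eqref{c3} give
\[
\|P_\mu v(t)\|_2\ls\|P_\mu v(0)\|_2+\int_0^t\rho\Big(\|\tP_\mu v\|_2+\mu^{-1}\sum_{\nu\ge\mu/8}\|P_\nu(B'(v)\nabla v)\|_2\Big)dt' .
\]
Multiplication by $B'(v)$ is bounded on $H^{s-1\pm\frac12}$. By Schur's test it is bounded for $\|\cdot\|_{s-1,\kappa}$. Summing in $\mu$ and using Gronwall's inequality gives the estimate for $v$.

For $\mu\ge\mu_0$, combine \eqref{e2}, Lemma \ref{NF} with $U=W$, and the $L^2$ estimate for $\bT$:
\[
\mu\|P_\mu\omega(t)\|_2\ls e_\mu(0)+\int_0^t\rho\,e_\mu\,dt'+\mu^{1-s}\big(1+\|\omega(t)\|_{H^2}\big).
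\]
Multiply by $\kappa_\mu\mu^{s_0-1}$ and take the $\ell^2$ norm over $\mu\ge\mu_1$. Since $\kappa_\mu\mu^{s_0-2-\delta}\le\mu^{-\delta_0}$, we have
\[
\|\kappa_\mu\mu^{s_0-1}e_\mu\|_{\ell^2}\ls1+\|\omega\|_{s_0,\kappa},
\]
and the last term contributes $\ls\mu_1^{-\delta_0}(1+\|\omega(t)\|_{H^2})$. Frequencies below $\mu_1$ are controlled by $\|\omega\|_2\ls1$. Fix $\mu_1$ large enough to absorb the last term, and apply Gronwall's inequality.
\end{proof}

\subsection{Uniqueness of the solution}
Let $v,\tilde v\in CH^s$ be solutions with values in $\cK$ and gradients in $L^1L^\infty$. Their difference solves
\[
(\pa_t+B^j(v)\pa_j)(v-\tilde v)=(B^j(\tilde v)-B^j(v))\pa_j\tilde v,
\]
so that
\begin{equation}\label{diff}
\|v-\tilde v\|_{L^\infty L^2}\ls\|v(0)-\tilde v(0)\|_2\exp\big(C\|(\pa v,\pa\tilde v)\|_{L^1L^\infty}\big).
\end{equation}
The solution constructed below stays in a compact subset of the interior of $\cK$. Hence \eqref{diff} and continuity in time give the uniqueness in Theorem \ref{main}.

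\section{Proof of Theorem \ref{main}}\label{s4}
The dispersive input is the following estimate.
\begin{proposition}\label{dyadic}
Under \eqref{B}, for every $\varepsilon>0$, every $\lambda$ and every smooth $f$,
\[
\|P_\lambda\pa f\|_{L^2L^\infty}\ls_\varepsilon\lambda^{1+\varepsilon}\big(\|\pa f\|_{L^\infty L^2}+\|\square_gf\|_{L^1L^2}\big).
\]
\end{proposition}
Because $g^{00}$ is constant, the commutator of $\square_g$ with a spatial multiplier $Q$ has the form $[g,Q]\nabla\pa$. We use this repeatedly.

\subsection{The bootstrap argument}
Take $H^\infty$ data with values in $\cK_0$ and suppose \eqref{B} holds. By \eqref{wave}, \eqref{basic} and \eqref{c3}, $\|\square_gP_\mu h\|_2\ls\rho\mu^{1-s}$. Proposition \ref{dyadic} with $\varepsilon=\delta_0$, and Bernstein's inequality, give
\[
\mu^\delta\|P_\mu\pa h\|_{L^2L^\infty}\ls\min\big(\mu^{-\delta_0},\ T^{\frac12}\mu\big).
\]
Sum in $\mu$ and use \eqref{e1} and Theorem \ref{energy}. We obtain $\|\rho\|_{L^2}\ls T^c$ for some $c>0$. Also $\|v(t)-v(0)\|_\infty\le2T^{1/2}$. For small $T$ these bounds strictly improve the bootstrap assumption. By continuity and the continuation criterion, the solution exists and satisfies \eqref{B} up to a time $T=T(\cK_0,\cK,M,s,s_0)$.

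\subsection{Rough data}
Given data as in the theorem, put $v_0^n=P_{\le n}v_0$. For large $n$ these take values in $\cK_0$. As $P_{\le n}$ commutes with the curl, \eqref{ww} gives the first bound in \eqref{B} with $M$ independent of $n$. By \eqref{diff} and \eqref{basic}, the solutions $v^n$ converge in $CH^2$ to a solution $v$. It inherits the bounds for $v$ in $L^\infty H^s$, for $\omega$ in $L^\infty H^{s_0}$ and for $\pa v$ in $L^2C^\delta$. Since $\bw=\cO(\omega)$ and $\pa_t\bw=\cO(\nabla\omega)+\cO(\omega\nabla v)$, this proves (1), and (2) for $h$ and $\bu$.

Write \eqref{Pdef} as $(1-\mathcal A)\bu_-=F$. The matrix $m^{\beta\gamma}+2u^\beta u^\gamma$ is positive definite. By (1), it is bounded in $C^{1/2}(\R^{1+3})$, and $F$ is bounded in $L^\infty H^1$, hence in $L^6(\R^{1+3})$. By (E3) and (E2),
\[
\bu_-=F_1+(\Lambda-1)(1-\mathcal A)^{-1}F_1\in W^{2,6}+C^{2,\frac12},\qquad F_1=(\Lambda-\mathcal A)^{-1}F .
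\]
This is the only bounded solution, by the maximum principle. Since $W^{1,6}(\R^3)\subset C^{1/2}$, we get $\pa\bu_-\in L^2(0,T;C^{1/2})$, which completes (2).

\subsection{The linear equation}
First let $v$ and the data of $f$ be smooth. Put $f_\mu=P_\mu f$ and
\[
X^2=\sum_\mu\mu^{2r-2}\big(\|\pa f_\mu\|_{L^\infty L^2}+\|\square_gf_\mu\|_{L^1L^2}\big)^2,\qquad\Lambda(t)=\sum_\nu\nu^{r-s}\|\pa f_\nu(t)\|_\infty .
\]
Proposition \ref{dyadic} gives
\begin{equation}\label{fnu}
\|\pa f_\nu\|_{L^2L^\infty}\ls_\varepsilon\nu^{2+\varepsilon-r}X,\qquad\text{and hence}\quad\|\Lambda\|_{L^2}\ls X .
\end{equation}
In $\square_gf_\mu=[g,P_\mu]\nabla\pa f$ split $g=g_\lo+g_\hi$. In $P_\mu(g_\hi\nabla\pa f)$ split $f$ at frequency $\mu$, and move $\nabla$ off the high frequency part. This yields
\[
\|\square_gf_\mu\|_2\ls\rho\|\tP_\mu\pa f\|_2+\rho\mu^{-\delta}\|(1-P_{\le\mu})\pa f\|_2+\|g_\hi\|_2\|\nabla\pa P_{\le\mu}f\|_\infty .
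\]
As $r\le s+1$, the last factor is $\ls\mu^{s+1-r}\Lambda$. As $r\ge1$ and $\|\mu^s\|g_\hi\|_2\|_{\ell^2}\ls1$, the $\ell^2$ norm of $\mu^{r-1}\|\square_gf_\mu(t)\|_2$ is $\ls\rho(t)X+\Lambda(t)$. The energy inequality for each $f_\mu$ and Minkowski's inequality now give
\[
X\ls\|\pa f(t_0)\|_{H^{r-1}}+T^{\frac12}X .
\]
We decrease $T$, independently of $r$, to absorb the last term. The norm $\|f\|_2$ is controlled by integrating $\pa_tf$. Summing \eqref{fnu} with $\varepsilon<r-1-k$ gives the estimates in (3).

In general, solve the equation with the metrics $g(v^n)$ and mollified data, and take a weak limit. It solves $\square_gf=0$, because $g(v^n)\to g$ in $CH^2$ and $H^2\cdot H^{-1}\subset H^{-1}$. It inherits all the bounds. Each $\pa f_\mu$ is Lipschitz in time with values in $L^2$, and $\sum\mu^{2r-2}\|\pa f_\mu\|^2_{L^\infty L^2}<\infty$. So $f\in CH^r\cap C^1H^{r-1}$.

For uniqueness, \eqref{c1} gives $\|\square_gP_{\le\mu}f\|_2\ls\rho\|\pa f\|_2$ for any finite energy solution. Apply the energy inequality, let $\mu\to\infty$, and use Gronwall's inequality.

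It remains to prove Proposition \ref{dyadic} and the continuity statements.

\section{Proof of Proposition \ref{dyadic}}\label{s5}
\subsection{Geometric setup}
By Bernstein's inequality we may take $\lambda$ large. Let $K$ be the kernel of $P_{\le2^{-10}\lambda}$ and put $\bg=K*g$. Then $\bg^{00}=-1$ and
\begin{equation}\label{trunc}
\|\bg-g\|_\infty\ls\min(\rho\lambda^{-1},\lambda^{-\frac12}),\qquad\|\pa\bg\|_{C^\delta}\ls\min(\rho,\lambda^{\frac12}).
\end{equation}
Write $x=(x',x_3)$ and $\nabla'=\nabla_{x'}$, allowing any permutation of the coordinates. A \emph{null graph} is a smooth hypersurface $\Sigma=\{\sigma=0\}$ over a time interval, where
\[
\sigma=x_3-\phi(t,x'),\qquad x'\in\R^2,\qquad|\nabla'\phi|\le10,\qquad\bg(d\sigma,d\sigma)=0\ \text{ on }\Sigma .
\]
For $z\in\R^3$ let $F^z(t,x')=F(t,(x',\phi(t,x'))-z)$, and write $F|_\Sigma$ when $z=0$. Norms of these functions are taken in $(t,x')$.

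\subsection{Energy estimates along characteristic hypersurfaces}
\begin{lemma}\label{flux}
On every null graph, for $0<\delta_1\le\delta$,
\begin{gather}
\|\pa\bg|_\Sigma\|_{L^\infty L^4}+\sup_{|z|\le1/\lambda}\|\nabla'(\pa\bg)^z\|_{L^2L^2}\ls1,\label{f1}\\
\|\nabla'(\square_\bg\bg|_\Sigma)\|_{L^1L^2}+\|\square_\bg\bg|_\Sigma\|_{L^1C^{\delta_1}}\ls_{\delta_1}\lambda^{\delta_1}.\label{f2}
\end{gather}
\end{lemma}
\begin{proof}
Let $k_\mu(z)=\mu^3\langle\mu z\rangle^{-10}$. At each time put
\[
|F|_\mu^2=\int k_\mu(z)\|F^z\|_2^2\,dz,\qquad[F]^2=\int k_\lambda(z)\|\nabla'F^z\|_2^2\,dz .
\]
Since $\int\|F^z\|_2^2\,dz_3=\|F\|_{L^2(\R^3)}^2$, we have
\begin{equation}\label{fub}
\int k_\mu(z)\langle\mu z\rangle\|F^z\|_2^2\,dz\ls\mu\|F\|_{L^2(\R^3)}^2 .
\end{equation}

\textit{Step 1: the flux of $\pa v$.} Let $N=-g^{0\alpha}\pa_\alpha$ and
\[
\mathcal J^\alpha=N^\alpha g(\pa f,\pa f)-2g^{\alpha\beta}\pa_\beta f\,Nf .
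\]
Then $\mathcal J^0\simeq|\pa f|^2$ and $\pa_\alpha\mathcal J^\alpha=-2\square_gf\,Nf+O(\rho|\pa f|^2)$. If $\zeta$ is null and $\pa f=\zeta'+c\zeta$ with $\zeta'(N)=0$, then $\mathcal J^\alpha\zeta_\alpha=\zeta(N)g(\zeta',\zeta')$. Here $|\zeta(N)|\simeq|\zeta|$, and $g(\zeta',\zeta')\gtrsim|\zeta'|^2$ controls the derivatives of $f$ along $\ker\zeta$.

We use this algebraic fact for the metric $\bg|_\Sigma$ and $\zeta=d\sigma$. By \eqref{trunc}, $|g^z-\bg|_\Sigma|\ls\rho\lambda^{-1}\langle\lambda z\rangle$. So the divergence theorem on one side of $\Sigma-z$ gives
\[
\|\nabla'f^z\|_{L^2L^2}^2\ls\|\pa f\|^2_{L^\infty L^2}+\|\square_gf\|^2_{L^1L^2}+\lambda^{-1}\langle\lambda z\rangle\int\rho\,\|(\pa f)^z\|_2^2\,dt .
\]
Integrate against $k_\lambda$. By \eqref{fub}, the last term becomes $\ls\|\pa f\|^2_{L^\infty L^2}$.

Take $f=\pa v$. By \eqref{trans} and \eqref{tail}, $\|\pa W\|_2\ls\rho$, so $\|\square_g\pa v\|_2\ls\rho$ by \eqref{wave}. Hence $[\pa v]$ is bounded in $L^2_t$. The trace theorem on Lipschitz graphs bounds $(\pa v)^z$ in $L^2\cap L^4$, uniformly in $t$ and $z$. By the Leibniz rule,
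\begin{equation}\label{avflux}
\big\|[\pa g]\big\|_{L^2_t}+\big\|[\cO(\pa v\,\pa v)]\big\|_{L^1_t}\ls1 .
\end{equation}
Since $|K(\cdot-z)|\ls k_\lambda$ for $|z|\le1/\lambda$, we obtain \eqref{f1}.

\textit{Step 2: the quadratic terms.} By \eqref{wave}, $\square_gg=U+\cO(\pa v\,\pa v)$ with $U=\cO(W)$. Omitting indices,
\[
\square_\bg\bg-K*\square_gg=\int K(z)\big(\bg(x)-g(x-z)\big)\nabla\pa g(x-z)\,dz .
\]
Integrate by parts in $z$, and express $\bg(x)-g(x-z)$ by the fundamental theorem of calculus. The right side becomes $K*(\nabla g\,\pa g)$ plus
\[
\int_0^1\!\!\iint\nabla K(z)K(\bar z)\,(z-\bar z)\cdot\nabla g\big(x-(1-\tau)z-\tau\bar z\big)\,\pa g(x-z)\,dz\,d\bar z\,d\tau .
\]
The kernel is $\ls k_\lambda(z)k_\lambda(\bar z)$. The image of this measure under $(1-\tau)z+\tau\bar z$ has density $\ls k_\lambda$, uniformly in $\tau$. So the restriction of the integral to $\Sigma$ has $\|\nabla'\cdot\|_2\ls\rho[\pa g]$. All the quadratic terms are $O(\rho^2)$ in $C^\delta$. By \eqref{avflux}, $\square_\bg\bg-K*U$ contributes $O(1)$ to \eqref{f2}.

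\textit{Step 3: the flux of the vorticity.} We claim that
\begin{equation}\label{Uflux}
\big\||P_\mu U|_\mu\big\|_{L^2_t}\ls\mu^{-1}.
\end{equation}
For $\mu<\mu_0$ this follows from \eqref{fub}. Otherwise write $P_\mu U=F+N_\mu$ as in Lemma \ref{NF}. By \eqref{fub}, $|N_\mu|_\mu\ls\mu^{1-s}\le\mu^{-1}$. Moreover $\|F\|_{L^\infty L^2}+\|\bT F\|_{L^1L^2}\ls\mu^{-1}$.

On $\Sigma$ we have $g(d\sigma,d\sigma)=O(\lambda^{-1/2})$, so $|\bT\sigma|\gtrsim1$ by \eqref{timelike}. Translation by $z$ changes $b$ by $O(\rho|z|)$. The divergence theorem for $|F|^2(1,b)$ therefore gives
\[
\|F^z\|^2_{L^2L^2}\ls\mu^{-2}+|z|\int\rho\|F^z\|_2^2\,dt .
\]
Integrating against $k_\mu$ and using \eqref{fub} proves \eqref{Uflux}.

Finally $K*U=\sum_{\mu\le\lambda}U_\mu$ with $U_\mu=K*P_\mu U$, and
\[
|U_\mu(x)|^2+\mu^{-2}|\nabla U_\mu(x)|^2\ls\int k_\mu(z)|P_\mu U(x-z)|^2dz .
\]
The right side has integral $|P_\mu U|^2_\mu$ over a time slice of $\Sigma$. It changes by a bounded factor when $x$ moves by $O(1/\mu)$, so its supremum on the slice is $\ls\mu^2|P_\mu U|_\mu^2$. Thus
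\[
\|\nabla'(U_\mu|_\Sigma)\|_2+\|U_\mu|_\Sigma\|_{C^{\delta_1}}\ls\mu^{1+\delta_1}|P_\mu U|_\mu .
\]
Summing with \eqref{Uflux} proves \eqref{f2}.
\end{proof}

\subsection{Reduction to a short time interval}
The next proposition does not involve the fluid.
\begin{proposition}\label{short}
Given $M\ge1$ and $0<\delta_1<1$, there is $c>0$ with the following property. Let $\lambda\ge3$ be real and $\lambda^{-1/2}\le\eta\le c/\log\lambda$. Let $I\ni0$ be a compact interval, and $\bg$ an inverse metric on $I\times\R^3$ with bounded derivatives of all orders and spatial spectrum in $|\xi|\le2^{-9}\lambda$. Put $\rho=1+\|\pa\bg\|_{C^{\delta_1}}$ and $G^{ij}=\bg^{ij}+\bg^{0i}\bg^{0j}$. Assume:
\begin{itemize}
\item[(H1)] $\bg^{00}=-1$, $G\ge M^{-1}$ and $\|\bg\|_{L^\infty C^{\delta_1}}\le M$;
\item[(H2)] $\|\rho\|_{L^2(I)}+\|\pa\bg(0)\|_{C^{\delta_1}}\le\eta$ and $\rho\le M\lambda^{1/2}$;
\item[(H3)] on every null graph the left sides of \eqref{f1} and \eqref{f2} are at most $M$.
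\end{itemize}
Then, on $I$,
\begin{equation}\label{SE}
\|P_\lambda\pa f\|_{L^2L^\infty}\ls_{M,\delta_1}\lambda\log\lambda\,\big(\|\pa f(0)\|_2+\|\square_\bg f\|_{L^1L^2}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{dyadic} by using Proposition \ref{short}]
Cut $[0,T]$ into $\lceil\lambda^\varepsilon\rceil$ intervals of equal length $\tau\le\lambda^{-\varepsilon}$. If $\tau\le\lambda^{-1}$, Bernstein's inequality gives $\|P_\lambda\pa f\|_{L^2L^\infty}\ls\lambda\|\pa f\|_{L^\infty L^2}$ on each of them.

Otherwise choose in each interval a time at which $\rho\le2\tau^{-1/2}$. Make it the origin, and replace $\bg(t,x)$ by $\bg(\ell t,\ell x)$ with $\ell=\tau^{3/4}$. The new interval has length $\tau^{1/4}$, and the new frequency is $\ell\lambda\ge\tau^{-1/4}$. Take $\delta_1=\min(\delta,\varepsilon/2)$. By \eqref{trunc}, the new metric satisfies
\[
\|\pa\bg\|_{L^2C^{\delta_1}}\ls\ell^{\frac12},\qquad\|\pa\bg(0)\|_{C^{\delta_1}}\ls\tau^{\frac14},\qquad\|\pa\bg\|_{L^\infty C^{\delta_1}}\ls\ell\lambda^{\frac12}.
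\]
The left sides of \eqref{f1} and \eqref{f2} gain factors $\ell^{1/2}$ and $\ell$, and $\ell\lambda^{\delta_1}\le1$. So, for large $\lambda$, Proposition \ref{short} applies with $\eta=C\tau^{1/8}$.

Apart from the logarithm, \eqref{SE} is scale invariant. Apply it to $\tP_\lambda f$. In the original variables, \eqref{c1} and \eqref{trunc} give $\|\square_\bg\tP_\lambda f\|_2\ls\|\square_gf\|_2+\rho\|\pa f\|_2$. Square summation over the intervals costs a factor $\lambda^{\varepsilon/2}$, and the proposition follows.
\end{proof}

\section{Strichartz estimate for linear waves}\label{s6}
We prove Proposition \ref{short} and use its notation. Constants depend only on $M$ and $\delta_1$. Note that $|I|\le\int\rho\le\int\rho^2\le\eta^2$.

\subsection{Regularity of the characteristic hypersurfaces}
A graph is null exactly when, for one choice of sign,
\begin{equation}\label{HJ}
\pa_t\phi=H(\bg|_\Sigma,\nabla'\phi),\qquad H(\bg,n)=H^\pm(\bg,n)=-\bg^{0j}\zeta_j\pm\sqrt{G(\zeta,\zeta)},\quad\zeta=(-n,1).
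\end{equation}
We fix the sign until Section \ref{match}. For bounded $n$ the Hessian $H_{nn}$ is uniformly definite. In the coordinates $(t,x')$, the null generator of $\Sigma$ is $L=\pa_t+V\cdot\nabla'$ with $V=-H_n$.

In this subsection all quantities are restricted to $\Sigma$, and the coefficients in $\cO$ are smooth functions of $(\bg,\nabla'\phi)$. Put $\Xi=(\nabla'^2\phi,\pa\bg)$. Differentiating \eqref{HJ} gives
\begin{equation}\label{Lphi}
L\nabla'\phi=\cO(\pa\bg),\qquad\pa^2\phi=\cO(\Xi).
\end{equation}

\begin{lemma}\label{Ray}
There is an expression $\varkappa=A^{kl}(\bg,\nabla'\phi)\pa_k\pa_l\phi+\cO(\pa\bg)$, with $k,l\in\{1,2\}$ and $A$ uniformly positive definite, such that
\[
L\varkappa=\cO(\square_\bg\bg)+\cO(\Xi\,\Xi).
\]
\end{lemma}
\begin{proof}
Here indices are moved with $\bg$, and $\mathbf D$ is its connection. With $E_k=\pa_k+\pa_k\phi\,\pa_3$, the null second fundamental form is
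\[
\chi_{kl}=-\langle L,\mathbf D_{E_k}E_l\rangle=-L_3\pa_k\pa_l\phi+\cO(\pa\bg),\qquad|L_3|\simeq1 .
\]
Since $L^0=1$, we have $\mathbf D_LL=\Gamma^0_{LL}L$. Raychaudhuri's equation and the coordinate formula for the Ricci tensor \cite{CB} read
\begin{gather*}
L\operatorname{tr}\chi=\Gamma^0_{LL}\operatorname{tr}\chi-|\chi|^2-R_{\alpha\beta}L^\alpha L^\beta,\\
R_{\alpha\beta}=-\tfrac12\square_\bg\bg_{\alpha\beta}+\tfrac12(\pa_\alpha\Gamma_\beta+\pa_\beta\Gamma_\alpha)+\cO(\pa\bg\,\pa\bg),
\end{gather*}
where $\Gamma^\beta=\bg^{\alpha\gamma}\Gamma^\beta_{\alpha\gamma}$. By \eqref{Lphi}, $L(L^\beta)=\cO(\pa\bg)$. So we may take $\varkappa=\pm(\operatorname{tr}\chi+\Gamma_\beta L^\beta)$.
\end{proof}

Let $\D=\{\theta\in\R^2:|\theta|\le3\}$.
\begin{lemma}\label{reg}
Let $\theta\in\D$. Suppose that $\nabla'\phi(0)$ has bounded derivatives of all orders and $\|\nabla'\phi(0)-\theta\|_{C^{1,\delta_1}}\ls\eta$. Then \eqref{HJ} has a smooth solution on $I$, with
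\[
\|\nabla'\phi-\theta\|_{C^{\delta_1}}\ls\eta,\qquad\|\Xi\|_{C^{\delta_1}}\ls\rho,
\]
and the flow of $V$ has differential $\mathrm{Id}+O(\eta)$. If also $\|\nabla'\varkappa(0)\|_\infty\ls1$, then
\begin{equation}\label{third}
\|\nabla'\pa^2\phi\|_{L^2(I\times B)}\ls1\qquad\text{for every unit disc }B .
\end{equation}
\end{lemma}
\begin{proof}
The method of characteristics gives a solution for as long as $\nabla'\phi$ and $\nabla'^2\phi$ stay bounded. Suppose that $|\nabla'\phi|\le5$ and $\|\nabla'^2\phi\|_{L^2C^{\delta_1}}\le1$ on a subinterval containing $0$. Then $\|\nabla'V\|_{L^1L^\infty}\ls\eta$, which gives the assertion on the flow. Integrating \eqref{Lphi} and Lemma \ref{Ray} along the flow, and using (H3), we get
\[
\|\nabla'\phi-\theta\|_{C^{\delta_1}}\ls\eta,\qquad\|\varkappa\|_{C^{\delta_1}}\ls1 .
\]
Apply (E1) to $\phi$ minus a constant on each unit disc. This gives $\|\nabla'^2\phi\|_{C^{\delta_1}}\ls\rho$. As $\|\rho\|_{L^2}\le\eta$, both suppositions are improved, so they hold on $I$.

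Let $y$ be the centre of $B$ and $\|F\|_*=\|e^{-|x'-y|}F\|_2$. Summing the $W^{2,2}$ estimates of (E1), with local means subtracted, gives
\[
\|\nabla'^2F\|_*\ls\|A^{kl}\pa_k\pa_lF\|_*+\|\nabla'F\|_* .
\]
Take first $F=\phi$, using the $L^4$ bound in (H3), and then $F=\nabla'\phi$. We obtain
\[
\|\Xi\|_*\ls1,\qquad\|\nabla'\Xi\|_*\ls\|\nabla'\varkappa\|_*+\|\nabla'\pa\bg\|_2+\rho .
\]
Differentiating the integrated form of Lemma \ref{Ray} gives
\[
\|\nabla'\varkappa(t)\|_*\ls1+\Big|\int_0^t\big(\|\nabla'\square_\bg\bg\|_2+\|\square_\bg\bg\|_\infty+\rho\|\nabla'\Xi\|_*+\rho^2\big)dt'\Big| .
\]
By (H3) and Gronwall's inequality, $\|\nabla'\varkappa\|_*\ls1$. Hence $\|\nabla'\Xi\|_*$ is bounded in $L^2(I)$, and \eqref{third} follows from \eqref{Lphi}.
\end{proof}

Let $\phi_{\theta,r}$ be the solution with data $\theta\cdot x'+r$. For these planes $\varkappa(0)$ is only known to be bounded in $C^{\delta_1}$. To obtain \eqref{third} we bend them slightly. Packets will be indexed by $J=(\theta,r,y)\in\D\times\R\times\R^2$, with Lebesgue measure $dJ$.

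\begin{lemma}\label{bend}
For each $J$ there is a solution $\phi_J$, Borel in $J$, which satisfies all conclusions of Lemma \ref{reg} and has data
\begin{equation}\label{data}
\phi_J(0,x')=\theta\cdot x'+r+\psi(x')-\psi(y)-\nabla'\psi(y)\cdot(x'-y),\qquad\|\psi\|_{C^{2,\delta_1}}\ls\eta .
\end{equation}
\end{lemma}
\begin{proof}
We solve the equation $\varkappa(0)=\psi$. Given $\psi$ in the unit ball of $C^{2,\delta_1}$, evaluate the coefficients $A$ and the term $\cO(\pa\bg)$ of $\varkappa$ on the surface \eqref{data}, and solve
\[
\tilde\psi-A^{kl}\pa_k\pa_l\tilde\psi=\cO(\pa\bg).
\]
By (E2) and (H2), $\|\tilde\psi\|_{C^{2,\delta_1}}\ls\eta$. The unit ball is convex and compact in $C^2_{\rm loc}$. By uniqueness in (E2), $\tilde\psi$ depends continuously on $(J,\psi)$ in that topology. The Schauder--Tychonoff theorem gives a fixed point. By elliptic regularity all its derivatives are bounded. Since $\nabla'\varkappa(0)=\nabla'\psi$, Lemma \ref{reg} applies in full.

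The fixed pairs $(J,\psi)$ form a closed set with nonempty compact sections. Such a set has a Borel selection, by the Kuratowski--Ryll-Nardzewski theorem \cite{Ke}.
\end{proof}

\subsection{Overlap estimates}
Let $X_J(t)$ be the trajectory of $V$ for $\phi_J$ with $X_J(0)=y$. Put $\sigma_J=x_3-\phi_J(t,x')$ and define the slab
\[
S_J=\{(t,x):|x'-X_J(t)|\le\lambda^{-\frac12},\ |\sigma_J|\le2\lambda^{-1}\}.
\]
The derivative $\dot\phi$ of a family of solutions of \eqref{HJ} satisfies $L\dot\phi=O(\rho)\dot\phi$. If $Y(t,\cdot)$ is the inverse of the flow, then
\begin{equation}\label{lin}
\dot\phi(t,x')=e(t,x')\,\dot\phi(0,Y(t,x')),\qquad e=1+O(\eta),\quad\nabla'Y=\mathrm{Id}+O(\eta).
\end{equation}
In particular $\pa_r\phi_{\theta,r}=1+O(\eta)$. So each point $p=(t_p,x_p)$ lies on the graph of $\phi_{\theta,r}$ for exactly one $r=r_p(\theta)$. Let $n_p(\theta)$ be the slope $\nabla'\phi_{\theta,r}$ of that graph at $p$.

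\begin{lemma}\label{overlap}
For all $p,q\in I\times\R^3$:
\begin{itemize}
\item[(a)] $\pa_\theta n_p=\mathrm{Id}+O(\eta)$ on $\D$.
\item[(b)] If $p\in S_J$, then $|\nabla'\phi_J(t_p,x_p')-n_p(\theta)|\ls(\rho(t_p)/\lambda)^{1/2}$. For each $\theta$, the set $\{(r,y):p\in S_J\}$ has measure $\ls\lambda^{-2}$.
\item[(c)] The set $\{J:p,q\in S_J\}$ has measure $\ls\lambda^{-2}\langle\lambda(t_p-t_q)\rangle^{-1}\log\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\dot\phi$ be the $\theta$-gradient of the family $\phi_{\theta,r_p(\theta)}$. It vanishes at $p$, and at $t=0$ it equals $x'$ plus a constant. By \eqref{lin},
\begin{equation}\label{dot}
\dot\phi=e\,\big(Y-Y(t_p,x_p')\big).
\end{equation}
Let $X(t,\theta)$ be the trajectory through $p$. Along it, $\dot\phi=0$ and $\nabla'\dot\phi=\mathrm{Id}+O(\eta)$. At $t=t_p$ this is (a).

(b) The functions $\phi_J$ and $\phi_{\theta,r}$ agree to first order at $(0,y)$. So they share the trajectory $X_J$ and agree to first order along it. Their difference $\Delta$ solves
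\[
(\pa_t+\bar V\cdot\nabla')\Delta=O(\rho)\Delta,\qquad\bar V=-\int_0^1H_n\big(\bg(t,x',\phi_J),\nabla'\phi_{\theta,r}+\tau\nabla'\Delta\big)d\tau .
\]
Here $|\nabla'\bar V|\ls\rho$, and $X_J$ is a trajectory of $\bar V$. By \eqref{data}, it follows that $|\Delta(t,x')|\ls|x'-X_J(t)|^2$.

If $p\in S_J$, this gives $|r-r_p(\theta)|\ls\lambda^{-1}$. For fixed $(\theta,r)$ the map $y\mapsto X_J(t_p)$ is bi-Lipschitz, so $y$ lies in a disc of radius $O(\lambda^{-1/2})$. This proves the measure bound. Moreover, at time $t_p$ the function $\phi_J-\phi_{\theta,r_p(\theta)}$ is $O(\lambda^{-1})$ within distance $\lambda^{-1/2}$ of $x'_p$, and its Hessian is $O(\rho)$. Taylor's formula at distance $(\lambda\rho)^{-1/2}$ gives the slope bound.

(c) By (b) we may assume $\tau=|t_p-t_q|\ge\lambda^{-1}$. Put
\[
F(\theta)=\phi_{\theta,r_p(\theta)}(t_q,x_q')-x_{q,3},\qquad E(\theta)=x_q'-X(t_q,\theta).
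\]
If $p,q\in S_J$, then $|r_p(\theta)-r_q(\theta)|\ls\lambda^{-1}$, so $|F(\theta)|\ls\lambda^{-1}$. By (b) it suffices to show that these $\theta$ have measure $\ls(\lambda\tau)^{-1}\log\lambda$.

By \eqref{dot}, $\nabla_\theta F=(\mathrm{Id}+O(\eta))E$. Differentiate $\dot X=V$ in $\theta$, and use the values of $\dot\phi$ and $\nabla'\dot\phi$ found in (a):
\[
\tfrac d{dt}\pa_\theta X=\nabla'V\,\pa_\theta X-H_{nn}(\mathrm{Id}+O(\eta)),\qquad\pa_\theta X(t_p)=0 .
\]
Thus $\pa_\theta E=\int_{t_p}^{t_q}H_{nn}\,dt+O(\eta\tau)$. Since $H_{nn}$ is definite, $|E(\theta)-E(\theta')|\simeq\tau|\theta-\theta'|$.

Let $\theta_0$ minimize $|E|$ on $\D$. Then $|E(\theta)|\ge\frac12|E(\theta)-E(\theta_0)|\gtrsim\tau|\theta-\theta_0|$. So the part of $\D$ where $|\theta-\theta_0|\simeq R$ is covered by $O(1)$ convex sets of diameter $\ll R$, on each of which a fixed directional derivative of $F$ is $\gtrsim\tau R$. In each of them, $|F|\ls\lambda^{-1}$ holds on a set of measure $\ls R(\lambda\tau R)^{-1}=(\lambda\tau)^{-1}$. Sum over dyadic $R\ge\lambda^{-1/2}$. The remaining disc has area $O(\lambda^{-1})$.
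\end{proof}

\subsection{Orthogonality}
For $n\in\R^2$ let $Z_n=\nabla'+n\pa_3$, and let $Z_J=\nabla'+\nabla'\phi_J\,\pa_3$. The fields $Z_J$ are divergence free and annihilate $\sigma_J$. At a fixed time put
\[
\|\Psi\|_J=\|\Psi\|_2+\lambda^{-\frac12}\|Z_J\Psi\|_2 .
\]
\begin{lemma}\label{orth}
Fix $t\in I$. Let $\Psi_J$ be supported in the slice $S_J(t)$, and let $Q$ be a bounded Fourier multiplier supported where $|\xi|\simeq\lambda$. Then
\[
\Big\|Q\int\Psi_J\,dJ\Big\|_2^2\ls\rho(t)\,\lambda^{-3}\log\lambda\int\|\Psi_J\|_J^2\,dJ .
\]
\end{lemma}
\begin{proof}
Let $\|\varphi\|_2=1$, with spectrum in $|\xi|\simeq\lambda$. Put $\mu=(\lambda\rho)^{1/2}$ and $\epsilon=\mu/\lambda=\rho/\mu\ls1$. Define $U=(U_0,U')$ by
\[
U_0(\cdot,n)=(1-\mu^{-2}Z_n\cdot Z_n)^{-1}\varphi,\qquad U'=\mu^{-1}Z_nU_0 .
\]
For every $x$ and $n$ we have $\varphi=U_0-\mu^{-1}Z_n\cdot U'$. Substitute $n=\nabla'\phi_J(x')$. By the chain rule,
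\[
\varphi=U_0-\mu^{-1}Z_J\cdot\big[U'(x,\nabla'\phi_J)\big]+O(\epsilon|\pa_nU'|).
\]
Pair this with $\Psi_J$ and integrate by parts. As $\mu\ge\lambda^{1/2}$, Lemma \ref{overlap}(b) gives
\[
|\langle\varphi,\Psi_J\rangle|^2\ls\|\Psi_J\|_J^2\int_{S_J(t)}U^*\big(x,n_{(t,x)}(\theta)\big)^2dx,
\]
where $U^*(x,n)=\sup_{|n'-n|\le C\epsilon}(|U|+\epsilon|\pa_nU|)(x,n')$. By Lemma \ref{overlap}(a) and (b), and then Sobolev's inequality in $n$ at scale $\epsilon$,
\begin{align*}
\int\!\!\int_{S_J(t)}U^*\big(x,n_{(t,x)}(\theta)\big)^2dx\,dJ&\ls\lambda^{-2}\int_{|n|\le C}\|U^*(\cdot,n)\|_2^2\,dn\\
&\ls\lambda^{-2}\sum_{j\le3}\int_{|n|\le C'}\|\epsilon^j\pa_n^jU(\cdot,n)\|_2^2\,dn .
\end{align*}
The multiplier taking $\varphi$ to $\epsilon^j\pa_n^jU$ is $O(\langle(\xi'+n\xi_3)/\mu\rangle^{-1})$. For $|\xi|\simeq\lambda$,
\[
\int_{|n|\le C'}\langle(\xi'+n\xi_3)/\mu\rangle^{-2}dn\ls\epsilon^2\log\lambda .
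\]
Indeed, if $|\xi_3|\ll\lambda$ the integrand is $O(\epsilon^2)$, and otherwise we change variables. Since $\epsilon^2=\rho/\lambda$, Plancherel's theorem and Cauchy--Schwarz in $J$ finish the proof.
\end{proof}

\subsection{Superpositions of wave packets}
Fix $\Theta\in C_c^\infty(\R^3)$, supported in the unit ball, with $|\widehat\Theta|\ge\frac12$ on $|\xi|\le20$. A narrow bump of integral one will do. The packets are
\[
\Phi_J(t,x)=\Theta(\lambda^{\frac12}\pi_J,\lambda\sigma_J),\qquad\pi_J=x'-X_J(t).
\]
\begin{lemma}\label{packet}
We have $|\pa\Phi_J|\ls\lambda$, $\|\pa\Phi_J\|_J\ls1$, and $\int_I\|\square_\bg\Phi_J\|_J^2\,dt\ls1$.
\end{lemma}
\begin{proof}
We drop the index $J$. The slices of the slab have volume $\simeq\lambda^{-2}$, and $|\pa^2\phi|\ls\rho\ls\lambda^{1/2}$. This gives the first two bounds.

The function $\lambda^{-1}\square_\bg\Phi$ is a sum of derivatives of $\Theta$, evaluated at $(\lambda^{1/2}\pi,\lambda\sigma)$, times the coefficients
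\[
\lambda\bg(d\sigma,d\sigma),\qquad2\lambda^{\frac12}\bg(d\sigma,d\pi),\qquad\bg(d\pi,d\pi),\qquad\square_\bg\sigma,\qquad\lambda^{-\frac12}\square_\bg\pi .
\]
We claim that, on the support of $\Phi$, each coefficient $c$ satisfies
\[
|c|\ls\rho,\qquad|Zc|\ls\lambda^{\frac12}\rho+\beta,\qquad\beta(t,x')=|\nabla'\pa^2\phi|+\lambda\int_{|z_3|\le1/\lambda}|\nabla'(\pa\bg)^{(0,0,z_3)}|\,dz_3 .
\]
For the first, the graph is null, so
\[
\bg(d\sigma,d\sigma)=\pa_\alpha\sigma\,\pa_\gamma\sigma\int_0^\sigma\pa_3\bg^{\alpha\gamma}(t,x',\phi+z_3)\,dz_3,
\]
and $Z$ is differentiation in $x'$ at fixed $\sigma$. For the second, $\bg(d\sigma,d\pi)$ has spatial gradient $O(\rho)$. It vanishes where $\pi=\sigma=0$, because $L\pi=0$ there. The other three follow from $\square_\bg\sigma=-\bg^{\alpha\gamma}\pa_\alpha\pa_\gamma\phi$ and $\square_\bg\pi=\ddot X=O(\rho)$.

The slab lies over the unit disc $B$ centred at $y$, and $\beta$ does not depend on $x_3$. Hence $\|\square_\bg\Phi\|_J\ls\rho+\|\beta(t)\|_{L^2(B)}$. Now use \eqref{third} and (H3).
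\end{proof}

\begin{proposition}\label{super}
Let $\|a\|_{L^2(dJ)}\ls\lambda^{3/2}$ and $F=\tP_\lambda\int a_J\Phi_J\,dJ$. Then
\[
\|\square_\bg F\|_{L^1L^2}\ls\eta\sqrt{\log\lambda},\qquad\|\pa F\|_{L^2L^\infty}\ls\lambda\log\lambda .
\]
\end{proposition}
\begin{proof}
By the spectral assumption on $\bg$, there is $Q$ as in Lemma \ref{orth} with
\[
\square_\bg F=\tP_\lambda\int a_J\square_\bg\Phi_J\,dJ+[\bg,\tP_\lambda]\nabla Q\int a_J\pa\Phi_J\,dJ .
\]
By \eqref{c1} and Lemmas \ref{orth} and \ref{packet},
\[
\|\square_\bg F(t)\|_2\ls(\rho\log\lambda)^{\frac12}\Big(\lambda^{-3}\int|a_J|^2\big(\|\square_\bg\Phi_J\|_J^2+\rho^2\big)dJ\Big)^{\frac12}.
\]
The last factor is bounded in $L^2(I)$, and $\int\rho\le\eta^2$. This proves the first estimate.

For the second, let $p(t)=(t,x(t))$ be any measurable curve, and consider the operator $a\mapsto\int a_J\mathbf 1_{S_J}(p(t))\,dJ$ from $L^2(dJ)$ to $L^2(I)$. Its product with its adjoint has kernel $|\{J:p(t),p(t')\in S_J\}|$. By Lemma \ref{overlap}(c) and Schur's test, the operator has norm $\ls\lambda^{-3/2}\log\lambda$. Since $|\pa\Phi_J|\ls\lambda\mathbf 1_{S_J}$, the curve is arbitrary, and $\tP_\lambda$ is bounded on $L^\infty$, the estimate follows.
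\end{proof}

\subsection{Matching the initial data}\label{match}
\begin{lemma}\label{matching}
Let $\|\nabla f_0\|_2+\|f_1\|_2\ls1$. There is a sum $F$ of six functions as in Proposition \ref{super}, one for each sign and coordinate axis, such that
\[
\|\nabla(F(0)-\tP_\lambda f_0)\|_2+\|\pa_tF(0)-\tP_\lambda f_1\|_2\ls\eta\sqrt{\log\lambda}.
\]
\end{lemma}
\begin{proof}
We may assume that the data have spectrum in $\lambda/16\le|\xi|\le16\lambda$. After splitting them into three parts and permuting coordinates, we may also assume $|\xi'|\le2|\xi_3|$ there. The flat packet
\[
\Phi^0_J(x)=\Theta\big(\lambda^{\frac12}(x'-y),\lambda(x_3-\theta\cdot x'-r)\big)
\]
is the translate by $\mathbf y=(y,r+\theta\cdot y)$ of a function with Fourier transform
\[
\Upsilon_\theta(\xi)=\lambda^{-2}\widehat\Theta\big(\lambda^{-\frac12}(\xi'+\theta\xi_3),\lambda^{-1}\xi_3\big).
\]
The disc $\D_\xi=\{\theta:|\xi'+\theta\xi_3|\le\lambda^{1/2}\}$ lies in $\D$ and has area $\simeq\lambda^{-1}$. On it $|\Upsilon_\theta(\xi)|\simeq\lambda^{-2}$. For $f$ with such a spectrum, define $a$ by its Fourier transform in $\mathbf y$:
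\[
\widehat a(\theta,\xi)=\frac{\mathbf 1_{\D_\xi}(\theta)}{|\D_\xi|}\,\frac{\widehat f(\xi)}{\Upsilon_\theta(\xi)} .
\]
Then $f=\int a_J\Phi_J^0\,dJ$ and $\|a\|_{L^2}\ls\lambda^{5/2}\|f\|_2$. Let $a^0$ and $a^1$ be the coefficients of $f_0$ and $\pa_3^{-1}f_1$. Both have norm $\ls\lambda^{3/2}$.

Put $H_J^\pm=H^\pm(\bg(0,\mathbf y),\theta)$. Since $H_J^+-H_J^-\simeq1$, we can solve
\[
a_J^++a_J^-=a_J^0,\qquad-H_J^+a_J^+-H_J^-a_J^-=a_J^1
\]
with $\|a^\pm\|_{L^2}\ls\lambda^{3/2}$. Let $F=\sum_\pm\tP_\lambda\int a_J^\pm\Phi_J^\pm\,dJ$.

Use the variable $\lambda^{1/2}(x'-y)$ on the unit disc. By \eqref{data}, \eqref{HJ} and (H2), the functions $\lambda(\phi_J^\pm(0)-\theta\cdot x'-r)$ and $\pa_t\phi_J^\pm(0)-H_J^\pm$ have $C^1$ norm $O(\eta)$ there. As $\lambda^{-1/2}\le\eta$, it follows that
\[
\lambda\|\Phi_J^\pm(0)-\Phi_J^0\|_J+\|\pa_t\Phi_J^\pm(0)+H_J^\pm\pa_3\Phi_J^0\|_J\ls\eta .
\]
These differences are supported in the corresponding slices $S_J(0)$, and $\rho(0)\le2$. Lemma \ref{orth} at $t=0$ completes the proof.
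\end{proof}

\subsection{Proof of Proposition \ref{short}}
Let $C_*$ be the best constant in $\|P_\lambda\pa f\|_{L^2L^\infty}\le C_*\|\pa f(0)\|_2$ for solutions of $\square_\bg f=0$. It is finite by Bernstein's inequality. Duhamel's formula and the energy inequality give, for any $R$,
\begin{equation}\label{duh}
\|P_\lambda\pa R\|_{L^2L^\infty}\ls C_*\big(\|\pa R(0)\|_2+\|\square_\bg R\|_{L^1L^2}\big).
\end{equation}
Let $f$ be a solution with $\|\pa f(0)\|_2=1$. Take $F$ from Lemma \ref{matching} for its data, and put $R=\tP_\lambda f-F$. By \eqref{c1}, $\|\square_\bg\tP_\lambda f\|_{L^1L^2}\ls\eta^2$. So the bracket in \eqref{duh} is $\ls\eta\sqrt{\log\lambda}$. Since $P_\lambda f=P_\lambda F+P_\lambda R$, Proposition \ref{super} gives
\[
C_*\le C\lambda\log\lambda+C\eta\sqrt{\log\lambda}\;C_* .
\]
For small $c$ we conclude that $C_*\ls\lambda\log\lambda$, and \eqref{duh} becomes \eqref{SE}. \qed

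\section{Continuous dependence}\label{s7}
By \eqref{ww} and the product estimates, convergence of $(h,\bu,\bw)$ in $H^s\times H^s\times H^{s_0}$ is equivalent to convergence of $(v,\omega)$, or of $(v,\operatorname{curl}v)$, in $H^s\times H^{s_0}$.

Take any sequence of smooth data as in Section \ref{s4} that converges in this sense. Choose dyadic $1<\nu_1<\nu_2<\cdots$ so that, for all $n$, the part of $(v^n(0),\omega^n(0))$ at frequencies $\ge\nu_j$ has $H^s\times H^{s_0}$ norm at most $2^{-j}$. Put $\kappa_\mu=1$ for $\mu<\nu_1$, and $\kappa_\mu=2^{j\delta_0}$ for $\nu_j\le\mu<\nu_{j+1}$. This is a weight, it tends to infinity, and the data are bounded in the weighted norms. By Theorem \ref{energy},
\[
\sup_{n,t}\|(1-P_{\le\mu})(v^n,\omega^n)(t)\|_{H^s\times H^{s_0}}\ls\kappa_\mu^{-1}\longrightarrow0\qquad(\mu\to\infty).
\]
By \eqref{diff}, $v^n$ is Cauchy in $CL^2$, and therefore in $CH^s$. Then $\omega^n=\cO(\nabla v^n)$ is Cauchy in $CL^2$, and therefore in $CH^{s_0}$.

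Applied to the mollified data, this shows that the solution of Section \ref{s4} lies in $C([0,T];H^s\times H^s\times H^{s_0})$. By \eqref{diff}, every smooth approximating sequence has the same limit.

Finally, let rough data $v_0^n$ converge to $v_0$. For each $n$ choose a mollification of $v_0^n$ such that both the datum and its solution are within $1/n$ of the original ones. These mollifications converge to $v_0$, so their solutions converge to $v$. Hence so do the solutions $v^n$. This proves (4) and completes the proof of Theorem \ref{main}. \qed

\end{document}
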